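# Short proofs of propagation, factorization and the theta-function theorem for twisted conformal blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Kumar proved propagation and factorization for conformal blocks on Galois covers of curves, and identified these blocks with generalized theta functions. We give short proofs of all three theorems and remove their hypothesis that the Galois group stabilizes a Borel subalgebra. Propagation and factorization follow from finite-dimensionality of coinvariants. The theta-function theorem then follows by using the contraction of the big cell twice.

## 1. Statements

Fix a simple complex Lie algebra $\mathfrak g$ with normalized invariant form $\langle\,,\rangle$, an integer $c\ge1$, and a finite group $\Gamma$ acting on $\mathfrak g$. Let $\Gamma$ also act on a reduced projective curve $\Sigma$, with no nontrivial element fixing a component pointwise. For a $\Gamma$-stable ring or ideal $I$ of functions, put $\mathfrak g(I)=(\mathfrak g\otimes I)^\Gamma$.

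At a smooth point $p$ the stabilizer $\Gamma_p$ is cyclic, say of order $m$. Choose a formal parameter $t$ that is an eigenvector for $\Gamma_p$, and put
$$\mathfrak l=\mathfrak g((t))^{\Gamma_p},\qquad \mathfrak l_n=(t^n\mathfrak g[[t]])^{\Gamma_p},\qquad \omega_p(Y,Z)=\tfrac1m\operatorname{Res}_p\langle dY,Z\rangle .$$
The cocycle $\omega_p$ defines the twisted affine algebra $\hat{\mathfrak l}=\mathfrak l\oplus\mathbb CC$. Its integrable highest weight modules of level $c$ are denoted $H(\mu)$, $\mu\in D_p$. The top $V(\mu)=H(\mu)^{\mathfrak l_1}$ is the irreducible $\mathfrak g^{\Gamma_p}$-module of highest weight $\mu$.

Let $\vec q=(q_1,\dots,q_s)$ be smooth points in distinct orbits, such that these orbits meet every component of $\Sigma$. Let $\lambda_j\in D_{q_j}$. The curve $U=\Sigma\setminus\Gamma\vec q$ is affine. Put $A=\mathbb C[U]$ and $\mathbb H=\bigotimes_jH(\lambda_j)$. The space of covacua is the space of coinvariants
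$$\mathscr V_\Sigma(\vec q,\vec\lambda)=\mathbb H_{\mathfrak g(A)}=\mathbb H/\mathfrak g(A)\mathbb H .$$

**Theorem 1 (propagation).** *Let $p_1,\dots,p_a$ be smooth points of $U$ in distinct orbits, and let $\mu_j\in D_{p_j}$. Let $\mathfrak g(A)$ act on $V(\vec\mu)=\bigotimes V(\mu_j)$ by evaluation. Then the natural map*
$$(\mathbb H\otimes V(\vec\mu))_{\mathfrak g(A)}\longrightarrow\mathscr V_\Sigma\big((\vec q,\vec p),(\vec\lambda,\vec\mu)\big)$$
*is an isomorphism. In particular, adding a point $p$ with weight $0\in D_p$ does not change the covacua.*

**Theorem 2 (factorization).** *Let $p$ be a node such that $\Gamma_p$ preserves the two branches and acts on their tangent lines by inverse characters. Let $\Sigma'$ be the normalization of $\Sigma$ along $\Gamma p$, and let $p',p''$ be the points over $p$. Then $\mu\mapsto\mu^*$, where $V(\mu^*)=V(\mu)^*$, is a bijection $D_{p''}\to D_{p'}$. Inserting the identity tensors of the spaces $V(\mu)^*\otimes V(\mu)$ gives an isomorphism*
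$$\mathscr V_\Sigma(\vec q,\vec\lambda)\cong\bigoplus_{\mu\in D_{p''}}\mathscr V_{\Sigma'}\big((\vec q,p',p''),(\vec\lambda,\mu^*,\mu)\big).$$

For the third theorem, assume that $\Sigma$ is smooth and irreducible and that $|\Gamma|$ divides $c$. Let $G$ be the simply connected group with Lie algebra $\mathfrak g$. Let $\mathscr G$ be the $\Gamma$-invariant Weil restriction of $G\times\Sigma$ to $\bar\Sigma=\Sigma/\Gamma$. Choose any point $q\in U$, ramified or not, with parameter $t$, and put
$$A_q=\mathbb C[\Sigma\setminus\Gamma q],\qquad \Xi(R)=G(R\otimes A_q)^\Gamma,$$
$$L(R)=G(R((t)))^{\Gamma_q},\qquad L^+(R)=G(R[[t]])^{\Gamma_q},\qquad X=L/L^+ .$$
The line bundle of [HK, Definition 11.6] rests on three assertions, which we also prove.

* **(a)** Each $V(\lambda_j)$ integrates to $G^{\Gamma_{q_j}}$. Let $P_j$ be the stabilizer of its highest weight line. The flag variety $F=\prod G^{\Gamma_{q_j}}/P_j$ then has a homogeneous line bundle $\mathscr L$ with $H^0(F,\mathscr L)=V(\vec\lambda)^*$.
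* **(b)** We have $0\in D_q$, and $L$ acts projectively on $H(0)$, compatibly with its adjoint action on $\hat{\mathfrak l}$. This defines a central extension $\hat L$ of $L$. Let $\mathfrak L$ be the pull-back of $\mathcal O(1)$ under the orbit map $X\to\mathbb P(H(0))$ of the highest weight line.
* **(c)** The extension $\hat L$ has a unique splitting over $\Xi$ whose differential is the inclusion $\mathfrak g(A_q)\subset\hat{\mathfrak l}$.

By Heinloth's uniformization theorem, the stack $\mathscr Parbun_{\mathscr G}(\vec P)$ of quasi-parabolic $\mathscr G$-torsors is $[\Xi\backslash(X\times F)]$. So $\mathfrak L\boxtimes\mathscr L$ descends to a line bundle $\mathfrak L(c;\vec\lambda)$ on it.

**Theorem 3 (theta functions).** *There is a canonical isomorphism*
$$H^0\big(\mathscr Parbun_{\mathscr G}(\vec P),\mathfrak L(c;\vec\lambda)\big)\cong\mathscr V_\Sigma(\vec q,\vec\lambda)^* .$$

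### Previous work

For trivial $\Gamma$, propagation and factorization are due to Tsuchiya–Ueno–Yamada [TUY], with streamlined treatments by Beauville [Be] and Looijenga [Lo]. Theorem 3 for trivial $\Gamma$ is due to Beauville–Laszlo [BL], Faltings, Kumar–Narasimhan–Ramanathan, Pauly and Laszlo–Sorger [LS]. Damiolini [Da] proved propagation and factorization for groups of prime order with unramified markings.

Hong and Kumar proved Theorems 1–3 when $\Gamma$ stabilizes a Borel subalgebra, and asked whether that hypothesis can be removed. These are Theorems A, B and E of [HK], stated in full there as Theorems 4.3, 5.4 and 12.1. For smooth curves with all ramification points marked, they later reduced general actions to diagram automorphisms [HK2, §3].

Damiolini and Hong [DH] extended the theta-function theorem to general parahoric group schemes and dominant line bundles. Their proof uses the integrality of $\Xi$ and $X$ established in [HK]. Balaji and Pandey [BP] approach this result and propagation geometrically, through Hecke correspondences.

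### What is new

1. The existing algebraic proofs of Theorems 1 and 2 construct global nilpotent elements and estimate their powers. We replace both computations by Lemma 4: *a smooth module with finite-dimensional congruence invariants is integrable*. No $\Gamma$-stable Borel subalgebra is needed, which answers the question in [HK].
2. The proofs of Theorem 3 in [HK] and [DH] use reducedness and irreducibility of $\Xi$ and $X$, the identification of $X$ with a Kac–Moody flag variety, its simple connectivity, and the Kumar–Mathieu Borel–Weil theorem. We use none of these. Propositions 8 and 9 take their place.

No result of [HK] is used in our proofs. The main external inputs are listed as (K1)–(K2) and (G1)–(G5). We do not reprove the results of [HK] on families of curves (Theorems C and D there).

## 2. Admissible modules are integrable

All $\hat{\mathfrak l}$-modules have level $c$. A module $M$ is *smooth* if every vector is killed by some $\mathfrak l_n$. Borrowing a word from $p$-adic groups, call $M$ *admissible* if it is smooth and $\dim M^{\mathfrak l_n}<\infty$ for every $n\ge1$.

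We use two textbook facts.

**(K1)** [Ka, §§8.3–8.7]. The algebra $\mathfrak g[t,t^{-1}]^{\Gamma_p}\oplus\mathbb CC$ is the derived algebra of an affine Kac–Moody algebra. It has Chevalley generators $e_i=x_it^{d_i}$ and $f_i=y_it^{-d_i}$, where $d_i\ge0$ and $(x_i,[x_i,y_i],y_i)$ is an $\mathfrak{sl}_2$-triple in $\mathfrak g$. The elements $h_i=[e_i,f_i]$ span $\mathfrak t\oplus\mathbb CC$, where $\mathfrak t$ is a Cartan subalgebra of the reductive algebra $\mathfrak g^{\Gamma_p}$. The $e_i$ with $d_i=0$ are the simple root vectors of $\mathfrak g^{\Gamma_p}$.

**(K2)** [Ka, §9.10 and Corollary 10.4]. Let $w\ne0$ be a weight vector in a smooth module. If every $e_i$ kills $w$ and every $f_i$ acts nilpotently on $w$, then the weight $\mu$ of $w$ lies in $D_p$, and $w$ generates a copy of the irreducible module $H(\mu)$.

Write $\mathfrak s_i=\langle e_i,h_i,f_i\rangle\cong\mathfrak{sl}_2$.

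**Lemma 4.** *Each $\mathfrak s_i$ acts locally finitely on every admissible module $M$.*

*Proof.* Choose $r$ with $(\operatorname{ad}y_i)^r=0$ on $\mathfrak g$, and let $n>d_i$. Let $\Lambda$ be the $\mathfrak s_i$-submodule of $\mathfrak l=\hat{\mathfrak l}/\mathbb CC$ generated by $\mathfrak l_{n+rd_i}$. Since $e_i$ and $h_i$ preserve $\mathfrak l_{n+rd_i}$, we have
$$\mathfrak l_{n+rd_i}\subset\Lambda=\sum_{j<r}(\operatorname{ad}f_i)^j\,\mathfrak l_{n+rd_i}\subset\mathfrak l_n .$$
The cocycle vanishes on $\mathfrak s_i\times\mathfrak l_n$ because $n>d_i$. Thus $[\mathfrak s_i,\Lambda]\subset\Lambda$ also holds in $\hat{\mathfrak l}$, and $M^\Lambda$ is $\mathfrak s_i$-stable. Now
$$M^{\mathfrak l_n}\subset M^\Lambda\subset M^{\mathfrak l_{n+rd_i}} .$$
The space on the right is finite-dimensional, and the spaces on the left exhaust $M$. ∎

**Corollary 5.** *Let $M$ be admissible. Then $M^{\mathfrak l_1}$ is a direct sum of modules $V(\mu)$ with $\mu\in D_p$. For every $\mu\in D_p$, restriction gives*
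$$\operatorname{Hom}_{\hat{\mathfrak l}}(H(\mu),M)\cong\operatorname{Hom}_{\mathfrak g^{\Gamma_p}}(V(\mu),M^{\mathfrak l_1}).$$

*Proof.* By Lemma 4 the commuting elements $h_i$ act semisimply, and hence so does $\mathfrak t$. The finite-dimensional $\mathfrak g^{\Gamma_p}$-module $M^{\mathfrak l_1}$ is therefore semisimple. Any highest weight vector in it satisfies the hypotheses of (K2), by Lemma 4. This proves the first claim and the surjectivity of restriction. Restriction is injective because $V(\mu)$ generates $H(\mu)$. ∎

## 3. An admissible module at an unmarked point

Let $N=\mathbb H\otimes E$, where $E$ is a tensor product, possibly empty, of finite-dimensional evaluation modules at points of $U$. The next lemma is standard; compare [Su] and [Ku1, Lemma 10.2.2].

**Lemma 6.** *If $I\subset A$ is a $\Gamma$-stable ideal of finite codimension, then $N/\mathfrak g(I)N$ is finite-dimensional.*

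*Proof.* After shrinking $I$, we may assume that $\mathfrak g(I)$ kills $E$. So it suffices to treat $N=\mathbb H$.

In the algebra of (K1), consider the span of the elements that act locally nilpotently on a given $H(\lambda)$. It contains all $e_i$ and $f_i$. It is stable under $\exp(a\operatorname{ad}e_i)$ and $\exp(a\operatorname{ad}f_i)$ for $a\in\mathbb C$, hence under $\operatorname{ad}e_i$ and $\operatorname{ad}f_i$. It is therefore the whole algebra.

Let $\mathfrak d$ be the direct sum of the algebras $\hat{\mathfrak l}$ at $q_1,\dots,q_s$. Let $\mathfrak p$ be the sum of their subalgebras $\mathfrak l_0\oplus\mathbb CC$, and let $\mathfrak a\subset\mathfrak d$ be the subspace of expansions of elements of $\mathfrak g(I)$. By Riemann–Roch, $\mathfrak a+\mathfrak p$ has finite codimension. By the previous paragraph, it has a complement spanned by elements $z_1,\dots,z_r$ that act locally nilpotently on $\mathbb H$.

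The space $V(\vec\lambda)$ is $\mathfrak p$-stable and generates $\mathbb H$. Ordering monomials as in the PBW theorem gives
$$\mathbb H=\mathfrak a\,\mathbb H+\mathbb C[z_1]\cdots\mathbb C[z_r]\,V(\vec\lambda).$$
The last summand is finite-dimensional. ∎

Let $p\in U$ be a smooth point whose orbit avoids the evaluation points of $E$. Let $\mathfrak m\subset A$ be the ideal of $\Gamma p$. Let $J$ be a $\Gamma$-stable ideal of finite codimension coprime to $\mathfrak m$; we allow $J=A$. Put
$$\mathfrak b=\mathfrak g\big(J\,\mathbb C[U\setminus\Gamma p]\big),\qquad \mathfrak b_n=\mathfrak g(J\mathfrak m^n).$$
Since $U$ is affine and taking $\Gamma$-invariants is exact, expansion at $p$ gives
$$\mathfrak b/\mathfrak b_n\cong\mathfrak l/\mathfrak l_n\qquad(n\ge0).\tag{1}$$
An element $Y\in\mathfrak b$ operates on $N$, and on the full dual $N^*$ by $Y\Phi=-\Phi\circ Y$. The residue theorem says that $\omega_p+\sum_j\omega_{q_j}=0$ on $\mathfrak b$. Consequently
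$$Y(Z\Phi)-Z(Y\Phi)=[Y,Z]\Phi+c\,\omega_p(Y,Z)\Phi.\tag{2}$$
Following Kazhdan and Lusztig [KL], set $M=\bigcup_n(N^*)^{\mathfrak b_n}$. A submodule of $M$ also appears in [HK, Lemma 5.6].

**Lemma 7.** *The operators of $\mathfrak b$ extend to make $M$ an admissible $\hat{\mathfrak l}$-module, with $M^{\mathfrak l_n}=(N/\mathfrak b_nN)^*$.*

*Proof.* Suppose that $\mathfrak b_n\Phi=0$ with $n\ge1$, and that $Z\in\mathfrak b$ has a pole of order at most $d$ at $p$. Then (2) shows that $\mathfrak b_{n+d}$ kills $Z\Phi$. So $\mathfrak b$ preserves $M$.

For $Y\in\mathfrak l$, define $Y\Phi=Y'\Phi$, where $Y'\in\mathfrak b$ is congruent to $Y$ modulo $\mathfrak l_n$. This is well defined by (1). The commutation relations follow from (2) by approximating both elements to sufficiently high order. The formula for $M^{\mathfrak l_n}$ follows from (1), and this space is finite-dimensional by Lemma 6. ∎

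## 4. Propagation and factorization

**Proof of Theorem 1.** We replace the factors $V(\mu_j)$ by $H(\mu_j)$ one at a time. So it suffices to compare $N\otimes V(\mu)$ with $N\otimes H(\mu)$ at a single point $p$. Take $J=A$.

A $\mathfrak b$-invariant functional on $N\otimes H(\mu)$ is a map $H(\mu)\to N^*$ commuting with $\mathfrak b$. By smoothness its image lies in $M$, and by (1) it is $\hat{\mathfrak l}$-linear. Likewise, a $\mathfrak g(A)$-invariant functional on $N\otimes V(\mu)$ is a $\mathfrak g^{\Gamma_p}$-linear map $V(\mu)\to(N^*)^{\mathfrak b_1}=M^{\mathfrak l_1}$. The transpose of the map in question is therefore the isomorphism of Corollary 5. ∎

**Proof of Theorem 2.** The points $p'$ and $p''$ lie in different orbits, and both have stabilizer $\Gamma_p$. Put $\mathfrak k=\mathfrak g^{\Gamma_p}$ and $A'=\mathbb C[\Sigma'\setminus\Gamma\vec q]$. Let $I\subset A'$ be the ideal of $\Gamma p'\cup\Gamma p''$. Evaluation identifies $\mathfrak g(A')/\mathfrak g(I)$ with $\mathfrak k\oplus\mathfrak k$, and $\mathfrak g(A)/\mathfrak g(I)$ with the diagonal. As in the untwisted case [Lo], consider the finite-dimensional $(\mathfrak k\oplus\mathfrak k)$-module
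$$Q=(\mathbb H/\mathfrak g(I)\mathbb H)^* .$$
Its diagonal invariants are $\mathscr V_\Sigma(\vec q,\vec\lambda)^*$.

Apply Lemma 7 on $\Sigma'$ at either of $p',p''$, with $J$ the ideal of the other orbit. In both cases $M^{\mathfrak l_1}=Q$. Corollary 5 therefore gives
$$Q=\bigoplus_{\nu\in D_{p'},\ \mu\in D_{p''}}V(\nu)\otimes V(\mu)\otimes Q_{\nu\mu},\qquad Q_{\nu\mu}=\operatorname{Hom}_{\mathfrak k\oplus\mathfrak k}(V(\nu)\otimes V(\mu),Q).$$
The space $Q_{\nu\mu}$ is dual to $(\mathbb H\otimes V(\nu)\otimes V(\mu))_{\mathfrak g(A')}$, which is $\mathscr V_{\Sigma'}((\vec q,p',p''),(\vec\lambda,\nu,\mu))$ by Theorem 1. Now take diagonal invariants. By Schur's lemma only the terms with $\nu=\mu^*$ survive, each through its identity tensor. This gives the transpose of the asserted isomorphism, once we know that $D_{p'}=D_{p''}^*$.

To see this equality, let $\Gamma_p$ rotate $\mathbb P^1$ so that its tangent character at $0$ is the one at $p''$. Its tangent character at $\infty$ is then the one at $p'$. Place $H(\mu)$ at $0$, and apply Lemma 7 at $\infty$ with $J$ the unit ideal. We obtain
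$$M^{\mathfrak l_1}=\Big(H(\mu)\big/(t^{-1}\mathfrak g[t^{-1}])^{\Gamma_p}H(\mu)\Big)^*=V(\mu)^* .$$
So $\mu^*\in D_{p'}$ by Corollary 5. The reverse inclusion follows by symmetry. ∎

## 5. Standard facts about loop groups

From now on we are in the setting of Theorem 3. The ind-scheme $X$ is of ind-finite type, and the moduli stack is locally of finite type [He, §§1–2]. We may therefore restrict all functors to finitely generated $\mathbb C$-algebras $R$.

For any $p\in\Sigma$, define $L_p$ and $L_p^+$ as we did at $q$, and put
$$L_p^-(R)=\ker\big(G(R[t^{-1}])\to G(R)\big)^{\Gamma_p}.$$
Substituting $ut^{-1}$ for $t^{-1}$ turns $g\in L_p^-(R)$ into an element $g_u\in L_p^-(R[u])$ with $g_0=1$ and $g_1=g$. We call $g_u$ the *contraction* of $g$.

**(G1) The big cell.** Multiplication identifies $L_p^-\times L_p^+$ with an open subfunctor $\Omega_p$ of $L_p$. For untwisted loop groups see [Fa, Corollary 3] or [Ku2, Lemma 1.3.16]. The twisted case follows by taking fixed points, since the decomposition is unique.

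**(G2) Generation by unipotent elements.** Every element of $G(\mathbb C(\Sigma))^\Gamma$, or of $L_p(\mathbb C)$, is a product of exponentials of nilpotent elements of the corresponding Lie algebra. Indeed, each group consists of the rational points of a simply connected simple group over a $C_1$-field of characteristic zero. Such a group is quasi-split [St1, Theorem 1.9 and §10]. Its rational points are then generated by those of the unipotent radicals of two opposite Borel subgroups [St2, Lemma 64].

**(G3) Gluing and uniformization** [He, Proposition 4 and Theorem 4]. Elements of $L_p(R)$, for $p$ in finitely many distinct orbits, glue the trivial torsors on the formal discs and on the complement of their centres to a $\mathscr G$-torsor on $\bar\Sigma_R$. Every $\mathscr G$-torsor on $\bar\Sigma_R$ becomes trivial away from the image $\bar q$ of $q$ after an étale cover of $\operatorname{Spec}R$. Consequently $\mathscr Bun_{\mathscr G}=[\Xi\backslash X]$. The torsors parametrized by $X$ are trivialized at the marked points, so $\mathscr Parbun_{\mathscr G}(\vec P)=[\Xi\backslash(X\times F)]$.

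The last two facts concern only the untwisted theory. Put $k=c/|\Gamma|$. Let $\bar H$ be the tensor product, over $x\in\Gamma q$, of the untwisted integrable vacuum modules of level $k$, and let $v$ be its vacuum vector. Put $\mathcal K_R=\prod_{x\in\Gamma q}R((t_x))$. Each $Y\in\mathfrak g\otimes\mathcal K_R$ defines an operator $\bar Y$ on $R\otimes\bar H$.

**(G4) Faltings' lemma** ([BL, Lemma A.3], [LS, §4], [Ku2, §1.4]). For $g\in G(\mathcal K_R)$ there is, locally on $\operatorname{Spec}R$, an automorphism $\hat g$ of $R\otimes\bar H$, unique up to $R^\times$, such that
$$\hat g\,\bar Y\hat g^{-1}=\overline{gYg^{-1}}+k\sum_{x\in\Gamma q}\operatorname{Res}_x\langle g^{-1}dg,Y\rangle\qquad\text{for all }Y.\tag{3}$$
We call $\hat g$ a *lift* of $g$.

**(G5) Nonvanishing.** The untwisted space of covacua $W=\bar H/(\mathfrak g\otimes A_q)\bar H$ is nonzero. This follows from the local freeness and factorization theorems of [TUY], by degenerating to genus zero and keeping the summand with all weights $0$. We use it only for the existence part of (c).

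## 6. Representations of $\Xi$ with zero differential

**Proposition 8.** *A homomorphism of group functors $\rho:\Xi\to GL_n$ with zero differential is trivial.*

The second step below adapts Drinfeld's connectedness argument (see [LS, §5] and [HK, Theorem 9.5]). The simplification is that the relevant loop can be kept inside the big cell, where it contracts explicitly.

*Proof.* **Step 1: $\rho$ is locally constant in families.** Suppose that $h\in\Xi(R)$ is congruent to $1$ modulo a nilpotent ideal $\mathfrak n$. Then $h=\exp Y$ with $Y\in\mathfrak n\otimes\mathfrak g(A_q)$. The polynomial $a\mapsto\rho(\exp aY)$ has zero derivative, so $\rho(h)=1$.

Now let $h\in\Xi(R)$ be arbitrary, and let $x$ be a closed point of $\operatorname{Spec}R$. By what we just proved, $\rho(h)\equiv\rho(h(x))$ modulo every power of the maximal ideal of $x$. By Krull's intersection theorem, $\rho(h)$ is constant near $x$. It remains to show that $\rho(g)=1$ for $g\in\Xi(\mathbb C)$.

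**Step 2: a square of torsors.** By (G2), write $g=\prod_j\exp Y_j$ with nilpotent $Y_j\in\mathfrak g(\mathbb C(\Sigma))$. Put $g(a)=\prod_j\exp(aY_j)$. Let $S$ be a set of representatives for the orbits of poles of the $Y_j$, other than $\Gamma q$.

Let $T\subset\mathbb A^1$ be the open set of those $a$ for which $g(a)\in\Omega_p$ for every $p\in S$. Over $T$, write $g(a)=g_p^-(a)\,g_p^+(a)$. Both $g(0)=1$ and $g(1)=g$ are regular along $S$. Hence $0,1\in T$ and $g_p^-(0)=g_p^-(1)=1$.

Over $B=T\times\mathbb A^1$, with coordinates $(a,u)$, glue a torsor using the contractions
$$\kappa_p=g_p^-(a)_u\qquad(p\in S).$$
For a map $\operatorname{Spec}R\to B$, call a section of this torsor over $(\bar\Sigma\setminus\bar q)_R$ a *frame*. Explicitly, a frame is an element
$$h\in G\big(R\otimes\mathbb C[\Sigma\setminus(\Gamma q\cup\Gamma S)]\big)^\Gamma\quad\text{with}\quad h\in\kappa_pL_p^+(R)\ \text{ for all }p\in S.$$

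Frames exist étale locally on $B$, by (G3). For two frames $h,h'$ we have $h^{-1}h'\in\Xi(R)$, and $\rho(h^{-1}h')$ is locally constant by Step 1. Étale maps are local homeomorphisms, so these transition functions define a flat principal $GL_n(\mathbb C)$-bundle on the manifold $B(\mathbb C)$. By Step 1 again, a frame over any subvariety of $B$ gives a horizontal section over that subvariety.

Choose a path $\gamma$ from $0$ to $1$ in $T(\mathbb C)$, and pull the flat bundle back to the square $\gamma\times[0,1]$. On the three lines $a=0$, $u=0$ and $a=1$, all $\kappa_p$ equal $1$, so $h=1$ is a frame. On the line $u=1$, the element $h=g(a)$ is a frame. These frames agree at three corners of the square. At the fourth corner $(1,1)$ they are $1$ and $g$. A flat bundle on a square has trivial holonomy, so $\rho(g)=1$. ∎

## 7. Sections on the twisted Grassmannian

Extending equivariantly from $q$ to its orbit identifies $L(R)$ with $G(\mathcal K_R)^\Gamma$, and $\mathfrak l$ with $(\mathfrak g\otimes\mathcal K_{\mathbb C})^\Gamma$. In this way $\bar H$ becomes an $\hat{\mathfrak l}$-module of level $k|\Gamma|=c$. This device is borrowed from [HK, §10]. Put $H=U(\hat{\mathfrak l})v\subset\bar H$.

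Let $\hat L(R)$ be the group of elements of $L(R)$ equipped with a lift. If $Y\in\mathfrak n\otimes\mathfrak l$ for a nilpotent ideal $\mathfrak n\subset R$, then $e^{\bar Y}$ is a lift of $g=\exp Y$. This follows from the formula $g^{-1}dg=\frac{1-e^{-\operatorname{ad}Y}}{\operatorname{ad}Y}\,dY$.

If $h\in L^+(R)$, then (3) shows that $\hat hv$ is killed by every $\bar Y$ with $Y$ regular along $\Gamma q$. Thus $\hat hv=\chi(\hat h)v$ for a unit $\chi(\hat h)$. The lines $R\,\hat gv$ therefore form a line bundle on $X$. Let $\mathfrak L$ be its dual.

Concretely, $\mathcal S=H^0(X,\mathfrak L)$ consists of the natural maps $\theta:\hat L(R)\to R$ such that $\theta(\hat g\hat h)=\theta(\hat g)\chi(\hat h)$ whenever $\hat h$ lies over $L^+$. Each $\xi\in\bar H^*$ gives a section $\theta_\xi(\hat g)=\xi(\hat gv)$.

**Proposition 9.** *We have $0\in D_q$ and $H\cong H(0)$. The map $\xi\mapsto\theta_\xi$ induces an isomorphism $H^*\cong\mathcal S$, and $\hat L(R)$ preserves $R\otimes H$.*

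*Proof.* Infinitesimal left translation makes $\mathcal S$ a right $\hat{\mathfrak l}$-module:
$$\theta\big((1+\varepsilon\bar Y)\hat g\big)=\theta(\hat g)+\varepsilon\,(\theta Y)(\hat g),\qquad\varepsilon^2=0.$$
So $\mathcal S^*$ is a left module of level $c$. The functional $\delta(\theta)=\theta(1)$ is nonzero and is killed by $\mathfrak l_0$. It generates a smooth submodule $H'\subset\mathcal S^*$.

**Step 1: $H'\cong H(0)$.** The image of $\mathfrak s_i$ in $\mathfrak l$ integrates to a homomorphism $SL_2\to L$, which takes upper triangular matrices into $L^+$. This gives a map $\mathbb P^1\to X$. The kernel of the restriction map $\mathcal S\to H^0(\mathbb P^1,\mathfrak L)$ has finite codimension, is $\mathfrak s_i$-stable, and is killed by $\delta$. Hence $U(\mathfrak s_i)\delta$ is finite-dimensional. Now (K2) gives $0\in D_q$ and $H'\cong H(0)$.

**Step 2: a section $\theta$ killed by $H'$ vanishes over the big cell $\Omega=\Omega_q$.** For $Y\in\mathfrak n\otimes\mathfrak l$ with $\mathfrak n$ nilpotent, Taylor's formula gives
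$$\theta(e^{\bar Y})=\sum_j\frac{(Y^j\delta)(\theta)}{j!}=0 .$$
Let $g\in L_q^-(R)$. Modulo $u^n$, its contraction $g_u$ is such an exponential, with $\mathfrak n=(u)$. So the pull-back of $\theta$ along $g_u$ is an element of an invertible $R[u]$-module that is divisible by every power of $u$. An invertible module embeds in a free one, so this element is zero. Setting $u=1$ proves the claim.

**Step 3: such a section is zero.** If $h\in\Omega(\mathbb C)$, the translate $\hat g\mapsto\theta(\hat h\hat g)$ vanishes over the open neighbourhood $h^{-1}\Omega$ of $1$. It is therefore again killed by $H'$.

Every element of $L(\mathbb C)$ is a product of elements of $\Omega(\mathbb C)$. By (G2), it suffices to check this for $\exp Y$ with $Y$ nilpotent. By (G1), $\exp(aY)\in\Omega$ for all but finitely many $a\in\mathbb C$, and $\exp Y=\exp(Y/n)^n$.

It follows that all translates of $\theta$ by $L(\mathbb C)$ are killed by $H'$. By Step 2, $\theta$ vanishes over every $g\Omega$ with $g\in L(\mathbb C)$. These open subfunctors cover $L$, so $\theta=0$.

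**Step 4: conclusion.** For $w\in U(\hat{\mathfrak l})$ and $\xi\in\bar H^*$ we have $(w\delta)(\theta_\xi)=\xi(wv)$. So $w\delta\mapsto wv$ is a well-defined surjection $H'\to H$. It is an isomorphism because $H'$ is irreducible. The resulting map $\mathcal S\to H^*$ is injective by Step 3. It sends $\theta_\xi$ to $\xi|_H$, so it is bijective.

In particular $\theta_\xi=0$ whenever $\xi|_H=0$. This means that $\hat gv\in R\otimes H$ for all $\hat g\in\hat L(R)$. By (3), $\hat g$ normalizes the algebra generated by $R$ and the operators of $(\mathfrak g\otimes\mathcal K_R)^\Gamma$. That algebra generates $R\otimes H$ from $v$, so $\hat g$ preserves $R\otimes H$. ∎

For equivariant $g$ and $Y$, the scalar term in (3) equals $\frac{c}{|\Gamma_q|}\operatorname{Res}_q\langle g^{-1}dg,Y\rangle$. So the restrictions of the lifts to $H$ implement the adjoint action of $L$ on $\hat{\mathfrak l}$. This proves **(b)**, and shows that $\hat L$ and $\mathfrak L$ are the objects described there.

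## 8. Proof of Theorem 3

**Assertion (a).** This is a routine weight check, as in [HK, §10]. Let $p=q_j$ and $\lambda=\lambda_j$. The group $G^{\Gamma_p}$ is connected and reductive [St3, §8]. The cocharacter lattice of its maximal torus is the intersection of $\mathfrak t$ with the coroot lattice of $\mathfrak g$. It has a basis consisting of the orbit sums of simple coroots under a diagram automorphism.

By [Ka, §8.3], every orbit sum occurs among the $[x_i,y_i]$, with one exception in type $A_{2n}^{(2)}$. In that type the negative of the sum of all simple coroots also occurs. So the $[x_i,y_i]$ generate the lattice.

The coroot lattice is even, so $\langle x_i,y_i\rangle=\frac12\langle[x_i,y_i],[x_i,y_i]\rangle$ is an integer. The eigenvalue of $h_i$ on the highest weight vector is the integer
$$\lambda([x_i,y_i])+d_i\langle x_i,y_i\rangle\,c/m .$$
Since $m$ divides $c$, the weight $\lambda$ is integral on the lattice. Hence $V(\lambda)$ integrates.

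**Assertion (c).** We use the idea of Sorger [So] that a nonzero space of covacua splits the extension. The space $W$ is nonzero by (G5). It is finite-dimensional by Lemma 6 for the trivial group.

For $g\in\Xi(R)$ and $Y\in R\otimes\mathfrak g\otimes A_q$, the residue theorem turns (3) into
$$\hat g\,\bar Y\hat g^{-1}=\overline{gYg^{-1}}.\tag{4}$$
So $\hat g$ acts on $R\otimes W$. Conjugation by $\hat g$ does not depend on the lift, and defines a homomorphism $\Xi\to GL(\operatorname{End}W)$. Its differential is zero, because $\mathfrak g(A_q)$ kills $W$. By Proposition 8, every lift acts on $R\otimes W$ by a scalar.

Each $g$ therefore has exactly one lift that acts on $R\otimes W$ as the identity; the local lifts glue by uniqueness. This defines a splitting. It sends $\exp(\varepsilon Y)$ to $1+\varepsilon\bar Y$, so it has the required differential. Two such splittings differ by a character of $\Xi$ with zero differential, and so coincide by Proposition 8.

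**The isomorphism.** Write $V=V(\vec\lambda)$. Let $\Xi$ act on $H$ through the splitting, and on $V$ by evaluation. By Proposition 9,
$$H^0(X\times F,\mathfrak L\boxtimes\mathscr L)=(H\otimes V)^*,$$
compatibly with the action of $\Xi$. By (G3), the sections of $\mathfrak L(c;\vec\lambda)$ on the stack are the $\Xi$-invariant elements of this space.

An invariant functional is fixed by every $\exp(\varepsilon Y)$ with $Y\in\mathfrak g(A_q)$, so it factors through
$$W'=(H\otimes V)_{\mathfrak g(A_q)} .$$
Conversely, $\Xi$ acts on $W'$ by (4). This space is finite-dimensional by Lemma 6, and the action has zero differential. By Proposition 8 the action is trivial, so every functional on $W'$ is invariant. Hence
$$H^0\big(\mathscr Parbun_{\mathscr G}(\vec P),\mathfrak L(c;\vec\lambda)\big)=(W')^* .$$
Finally, two applications of Theorem 1 give
$$W'\cong\mathscr V_\Sigma\big((q,\vec q),(0,\vec\lambda)\big)\cong\mathscr V_\Sigma(\vec q,\vec\lambda).\qquad∎$$
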